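\documentclass[sort&compress]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[only,llbracket,rrbracket]{stmaryrd}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newdefinition{definition}[theorem]{Definition}
\newdefinition{example}[theorem]{Example}
\newdefinition{remark}[theorem]{Remark}

\newcommand\imp{\Rightarrow}
\newcommand\PF{\mathsf{PF}}
\newcommand\ord{\mathsf{ord}}
\newcommand\nf{\mathsf{nf}}
\newcommand\Sep{\mathsf{sep}}
\newcommand\Inj{\mathsf{inj}}
\newcommand\val[1]{\llbracket #1\rrbracket}
\newcommand\gen[2]{\langle #1\rangle_{#2}}

\begin{document}

\begin{frontmatter}

\title{Type isomorphisms\\ in a lambda-calculus with an empty type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The isomorphisms of simple types with functions, products and a unit are
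generated by seven equations, the laws of multiplication and exponentiation.
When an empty type is added, the correspondence with arithmetic fails, and
neither a complete set of equations nor a decision procedure was known. We prove
that four more equations suffice and that isomorphism is coNP-complete. This
solves, for the calculus without sums, a problem left open by Fiore, Di Cosmo,
and Balat. A twelfth equation yields all the arithmetic identities of this
language. We also characterize the isomorphisms of System F with an empty type,
and prove that, in this calculus, isomorphism is undecidable.
\end{abstract}

\end{frontmatter}

\section{Introduction}

\subsection{Doing arithmetic with types}

If we write $B^A$ for the type $A\imp B$, currying becomes the law
$C^{A\times B}=(C^B)^A$. The two sides are different types, but a program of
either type can be converted into a program of the other, and the two
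conversions cancel. Such types are called isomorphic. Isomorphism is finer than
logical equivalence: $X$ and $X\times X$ imply each other, but they are not
isomorphic. It is used to search libraries of functions \cite{Rittri}, and it is
a candidate for the notion of identity of propositions \cite{Dosen}.

For each type system, two questions arise. Which equations generate the
isomorphisms? Can we decide whether two types are isomorphic?

\subsection{Functions, products, and unit}

For the simple types built with $\imp$, $\times$, and $1$, both questions were
answered by S.~Soloviev \cite{Soloviev}. The seven equations (1)--(7) of
Table~\ref{tab:eq} are complete, and they also generate the identities of $1$,
multiplication, and exponentiation on the positive integers, studied by
C.~Martin \cite{Martin}. K.~Bruce, R.~Di Cosmo, and G.~Longo \cite{BDL} gave a
syntactic proof, based on M.~Dezani's description of invertible terms
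\cite{Dezani}, and T.~Altenkirch \cite{Altenkirch} has recently given a direct
typed proof for function types. J.~Gil and Y.~Zibin \cite{GilZibin} decide
isomorphism in time $O(n\log^2n)$. A complete set of equations and a decision
procedure also exist for System F \cite{DiCosmo}.

\subsection{The empty type}

To express negation, we need an empty type $0$, that is, an initial object. We
then let $\neg A=A\imp0$.

Empty and sum types were investigated by M.~Fiore, R.~Di Cosmo, and V.~Balat
\cite{FDB}. They proved that, with sums, no finite set of equations is complete.
They also showed, following an observation of A.~Simpson, that arithmetic
identities involving $0$ need not be isomorphisms, although the correspondence
survives in special cases, such as isomorphism with $0$ itself. They left open
the decidability of isomorphism in the calculi with empty or sum types.

Later results do not settle the case of the empty type. R.~Di Cosmo and
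T.~Dufour \cite{DiCosmoDufour} treat arithmetic with zero, and not isomorphism.
D.~Ilik \cite{Ilik} treats sums and excludes $0$. G.~Scherer \cite{Scherer}
decides the equality of terms with sums and $0$, which only makes isomorphism
semi-decidable. In the classical calculi studied by O.~Laurent \cite{Laurent},
falsity is not an initial object. To our knowledge, both questions have remained
open for the types built with $\imp$, $\times$, $1$, and $0$, that is, for the
free Cartesian closed category with an initial object.

\subsection{Three obstacles}

Without $0$, a type is a product of prime types in a unique way, and two types
can be compared factor by factor. With $0$, this method meets three obstacles.
\begin{itemize}
\item The factors are not unique, and they interact. We have
  $\neg A\times\neg A\cong\neg A$, and one factor can erase a part of another,
  as in
  \[
    \neg Y\times((X\times(Y\imp Z))\imp Z)\ \cong\ \neg Y\times(X\imp Z)
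  \]
\item Counting does not detect all the differences. The types
  $(\neg Y\imp X)\times(\neg\neg Y\imp X)$ and $X$ have the same number of
  elements for all finite sets $X$ and $Y$, but they are not isomorphic
  (Example~\ref{ex:split}).
\item The same subterm may have to be simplified under exponentially many
  different hypotheses (Example~\ref{ex:big}). So the comparison of factors does
  not directly give short certificates of non-isomorphism.
\end{itemize}

\subsection{Eleven equations}

We compare types under a hypothesis, which grows as we go down into the types. A
prime factor whose domain contradicts the hypothesis is discarded. We show that
an isomorphism induces a bijection between the remaining factors, and that the
hypothesis only matters through its double negation, which can be moved inside a
type by equations. This gives the following results.
\begin{itemize}
\item Two simple types are isomorphic if and only if they are equal modulo the
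  eleven equations of Table~\ref{tab:eq} (Theorem~\ref{thm:complete}).
\item Isomorphism of simple types is coNP-complete (Theorem~\ref{thm:conp}).
\item One further equation gives all the identities of $0$, $1$, multiplication,
  and exponentiation on the natural numbers (Theorem~\ref{thm:arith}).
\item For System F with an empty type, it suffices to add the usual laws of the
  quantifier and to equate the refutable types with $0$
  (Theorem~\ref{thm:complete}). Isomorphism is then undecidable
  (Theorem~\ref{thm:undec}).
\end{itemize}

\section{Equivalence of types}\label{sec:types}

We begin with the equations and their consequences. No term is needed in this
section.

\subsection{Types and equations}

The polymorphic types are given by the grammar
\[
  A\ =\ X~|~0~|~1~|~A\times A~|~A\imp A~|~\forall X.A
\]
and are taken up to renaming of bound variables. A type is \emph{simple} if it
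contains no quantifier. A \emph{base type} is a variable or $0$, and a
\emph{negation} is a type of the form $\neg A$. A type $A$ is \emph{refutable}
if $\neg A$ is provable in intuitionistic propositional logic, of second order
in the polymorphic case.

Sections~\ref{sec:types} to \ref{sec:complete} treat the simple and the
polymorphic cases together. In the simple case, all the lists of quantifiers and
of type arguments are empty.

\begin{table}[t]
\[
\begin{array}{r@{\ \equiv\ }l@{\qquad}l}
  A\times B & B\times A & (1)\\
  A\times(B\times C) & (A\times B)\times C & (2)\\
  A\times 1 & A & (3)\\
  (A\times B)\imp C & A\imp B\imp C & (4)\\
  A\imp(B\times C) & (A\imp B)\times(A\imp C) & (5)\\
  1\imp A & A & (6)\\
  A\imp 1 & 1 & (7)\\[1ex]
  0\imp A & 1 & (\mathrm Z1)\\
  A\times\neg(A\times B) & A\times\neg B & (\mathrm Z2)\\
  \neg A\times(\neg A\imp B) & \neg A\times B & (\mathrm Z3)\\
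  B\times\neg(A\imp B) & 0 & (\mathrm Z4)
\end{array}
\]
\caption{The equations for simple types.}
\label{tab:eq}
\end{table}

\begin{table}[t]
\[
\begin{array}{r@{\ \equiv\ }l@{\qquad}l@{\qquad}l}
  \forall X.\forall Y.A & \forall Y.\forall X.A && (\mathrm Q1)\\
  \forall X.(A\times B) & (\forall X.A)\times(\forall X.B) && (\mathrm Q2)\\
  \forall X.1 & 1 && (\mathrm Q3)\\
  \forall X.(A\imp B) & A\imp\forall X.B & X\text{ not free in }A & (\mathrm Q4)\\
  A & 0 & A\text{ refutable} & (\mathrm Z5)
\end{array}
\]
\caption{The additional equations for polymorphic types.}
\label{tab:poly}
\end{table}

\begin{definition}[Equivalence]
On simple types, $\equiv$ is the congruence generated by the instances of the
equations of Table~\ref{tab:eq}. On polymorphic types, it is generated by those
of Tables~\ref{tab:eq} and~\ref{tab:poly}.
\end{definition}

We use the equations (1)--(7) without mention.

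\begin{lemma}\label{lem:basic}~
\begin{enumerate}
\item $0\times A\equiv0$ and $A\times\neg A\equiv0$.
\item If $C\times A\equiv0$, then $C\times\neg A\equiv C$.
\item If $C\times A\equiv0$ and $C\times\neg A\equiv0$, then $C\equiv0$.
\end{enumerate}
\end{lemma}
\begin{proof}~
\begin{enumerate}
\item As $0\equiv\neg1$, (Z3) and (Z1) give
  $0\times A\equiv0\times(0\imp A)\equiv0\times1\equiv0$. By (Z4),
  $A\times\neg A\equiv A\times\neg(1\imp A)\equiv0$.
\item By (Z2) and (Z1),
  $C\times\neg A\equiv C\times\neg(C\times A)\equiv C\times\neg0\equiv C$.
\item This follows from the previous item.\qedhere
\end{enumerate}
\end{proof}

\subsection{Equivalence under a negation}

If $N$ is a negation, we write $A\equiv_NB$ for $N\times A\equiv N\times B$. For
instance, $A\equiv_{\neg A}0$, by Lemma~\ref{lem:basic}. The next lemma says that
the hypothesis $N$ is available at any depth.

\begin{lemma}\label{lem:local}
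Let $N$ be a negation. Then $N\imp A\equiv N\imp(N\times A)$. Moreover,
$\equiv_N$ is compatible with $\times$, with $\imp$, and with $\forall X$ when
$X$ is not free in $N$.
\end{lemma}
\begin{proof}
Let $N=\neg D$. We have $N\imp N\equiv\neg(N\times D)\equiv\neg0\equiv1$, which
gives the first statement. Compatibility with $\times$ is immediate. By (Z3), the
first statement, and (Q4),
\begin{align*}
  N\times(A\imp C)&\equiv N\times((N\times A)\imp C)\\
  N\times(C\imp A)&\equiv N\times(C\imp N\imp(N\times A))\\
  N\times\forall X.A&\equiv N\times\forall X.(N\imp(N\times A))
\end{align*}
The right-hand sides depend on $A$ only through $N\times A$.
\end{proof}

For simple types, we fix a finite set of variables containing those of the types
under consideration. We write $\mathcal V$ for the set of Boolean valuations of
these variables, and $\val A\subseteq\mathcal V$ for the set of those that make
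$A$ true. The proof of the next lemma is Kalm\'ar's completeness argument
\cite{Kalmar}, carried out with our equations.

\begin{lemma}\label{lem:kalmar}
If $A$ is a simple type, then $A\equiv0$ if and only if $A$ is refutable, if and
only if $\val A=\varnothing$.
\end{lemma}
\begin{proof}
Each equation is an intuitionistic equivalence. So, if $A\equiv0$, then $A$ is
refutable, and if $A$ is refutable, then $\val A=\varnothing$.

For $v\in\mathcal V$, let $L=L_v$ be the product of the variables true in $v$ and
of the negations of the others. We prove, by induction on $B$, that
$L\times B\equiv0$ if $B$ is false in $v$, and $L\times\neg B\equiv0$ if $B$ is
true in $v$.
\begin{itemize}
\item If $B$ is a variable, $0$, or $1$, we use Lemma~\ref{lem:basic}(1).
\item Let $B=B_1\times B_2$. If some $B_i$ is false, we use the induction
  hypothesis (i.h.). Otherwise, let $C=L\times\neg B$. We have
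  $C\times B_1\times B_2\equiv0$ and, by the i.h.,
  $C\times B_1\times\neg B_2\equiv0$ and $C\times\neg B_1\equiv0$. Using
  Lemma~\ref{lem:basic}(3) twice, we get $C\equiv0$.
\item Let $B=B_1\imp B_2$ with $B_2$ true, and let $C=L\times\neg B$. We have
  $C\times B_2\equiv0$ by (Z4), and $C\times\neg B_2\equiv0$ by the i.h. Hence
  $C\equiv0$.
\item Let $B=B_1\imp B_2$ with $B_1$ false, and let $N=\neg B_1$. By the i.h.\
  and Lemma~\ref{lem:basic}(2), $L\equiv L\times N$. By Lemma~\ref{lem:local},
  $\neg B\equiv_N\neg(0\imp B_2)\equiv0$. Hence $L\times\neg B\equiv0$.
\item Let $B=B_1\imp B_2$ with $B_1$ true and $B_2$ false, and let $N=\neg B_2$.
  In the same way, $L\equiv L\times N$ and $B\equiv_N\neg B_1$. Hence
  $L\times B\equiv L\times\neg B_1\equiv0$.
\end{itemize}
If $\val A=\varnothing$, we thus have $L_v\times A\equiv0$ for all $v$. We remove
the variables from the $L_v$ one at a time, with Lemma~\ref{lem:basic}(3), and we
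obtain $A\equiv0$.
\end{proof}

So every refutable type is equivalent to $0$: by this lemma in the simple case,
and by (Z5) in the polymorphic one.

\subsection{Prime factors}

A \emph{prime type} is a type $\forall\vec X.(C\imp H)$ where $H$ is a base type.
We call $C$ its \emph{domain} and $H$ its \emph{target}. Decompositions into such
types go back to \cite{Soloviev,DiCosmo}. We use the definition by multisets of
A.~D\'iaz-Caro and G.~Dowek \cite{DiazCaroDowek}, extended to $0$, $1$, and
$\forall$.

\begin{definition}[Prime factors]
The multiset $\PF(A)$ of the \emph{factors} of $A$ is given by
\begin{align*}
  \PF(H)&=[1\imp H]\qquad\text{if $H$ is a base type}\\
  \PF(1)&=[\,]\\
  \PF(A\times B)&=\PF(A)\uplus\PF(B)\\
  \PF(A\imp B)&=[\forall\vec X.((A\times C)\imp H)\mid\forall\vec X.(C\imp H)\in\PF(B)]\\
  \PF(\forall X.A)&=[\forall X.P\mid P\in\PF(A)]
\end{align*}
where, in the fourth line, the $\vec X$ are chosen not free in $A$.
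\end{definition}

\begin{definition}[Order]
We let $\ord(1)=0$, $\ord(H)=1$ for a base type $H$,
$\ord(A\times B)=\max(\ord(A),\ord(B))$,
$\ord(A\imp B)=\max(\ord(A)+1,\ord(B))$, and $\ord(\forall X.A)=\ord(A)$.
\end{definition}

\begin{lemma}\label{lem:PF}
A type $A$ is equivalent to the product of its factors. If $C$ is the domain of
one of them, then $\ord(C)<\ord(A)$.
\end{lemma}
\begin{proof}
Both statements are proved by induction on $A$. The first uses (6) for a base
type, (4), (5), (7), and (Q4) for an implication, and (Q2) and (Q3) for a
quantifier. For the second, in the case of $A\imp B$, we have
$\ord(A\times C)<\ord(A\imp B)$ as soon as $\ord(C)<\ord(B)$. The other cases are
immediate.
\end{proof}

\section{The calculus}\label{sec:calculus}

\subsection{Syntax and equality}

The terms are explicitly typed, with the usual typing rules.
\[
  t\ =\ x~|~\varepsilon~|~\lambda x^A.t~|~tt~|~\langle t,t\rangle~|~\pi_1t~|~\pi_2t~|~{*}~|~\Lambda X.t~|~tA
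\]
The constant $\varepsilon$ has type $\forall X.(0\imp X)$. The simple calculus
does not have the last two constructions, and has one constant
$\varepsilon:0\imp A$ for each $A$.

A context $\Gamma$ is \emph{inconsistent} if $\Gamma\vdash t:0$ for some $t$. We
write $\hat\Gamma$ for the product of the types of $\Gamma$: it is $1$ for the
empty context, and it is $\hat\Gamma\times A$ for $\Gamma,x:A$. So $\Gamma$ is
inconsistent exactly when $\hat\Gamma$ is refutable.

\begin{definition}[Equality]
Equality is the smallest congruence, on terms of the same type in the same
context, that contains the $\beta$-rules
\[
  (\lambda x.t)u=t[u/x]\qquad
  \pi_i\langle t_1,t_2\rangle=t_i\qquad
  (\Lambda X.t)A=t[A/X]
\]
the $\eta$-rules, at the appropriate types and with $x$ and $X$ fresh,
\[
  t=\lambda x.tx\qquad t=\langle\pi_1t,\pi_2t\rangle\qquad t={*}\qquad t=\Lambda X.tX
\]
and all the pairs of terms in an inconsistent context.
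\end{definition}

The last clause says that $0$ is initial. Weakening and substitution, of terms or
of types, preserve inconsistency. Hence they preserve equality.

\begin{definition}[Isomorphism]
We write $A\cong_\Gamma B$ if there are terms $\Gamma,a:A\vdash f:B$ and
$\Gamma,b:B\vdash g:A$ such that $g[f/b]=a$ in $\Gamma,a:A$ and $f[g/a]=b$ in
$\Gamma,b:B$. The types $A$ and $B$ are \emph{isomorphic}, written $A\cong B$, if
this holds for the empty context.
\end{definition}

\begin{lemma}[Soundness]\label{lem:sound}
If $A\equiv B$, then $A\cong B$.
\end{lemma}
\begin{proof}
Isomorphism is a congruence and contains (1)--(7) and (Q1)--(Q4), with the same
terms as in the calculus without $0$ \cite{DiCosmo}. Two terms of a type $\neg A$
or $0\imp A$ are always equal, because the bodies of their $\eta$-expansions are
in an inconsistent context. We check the remaining equations.
\begin{itemize}
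\item (Z1): In each context, $0\imp A$ has exactly one term, up to equality.
\item (Z2): We send $\langle a,k\rangle$ to
  $\langle a,\lambda b.k\langle a,b\rangle\rangle$ in one direction, and to
  $\langle a,\lambda p.k(\pi_2p)\rangle$ in the other. The first component is
  preserved, and the type of the second is a negation.
\item (Z3): We send $\langle n,h\rangle$ to $\langle n,hn\rangle$, and
  $\langle n,b\rangle$ to $\langle n,\lambda m.b\rangle$. These maps are inverse,
  as $m=n$ gives $\lambda m.hn=\lambda m.hm=h$.
\item (Z4) and (Z5): The left-hand side is refutable. So there are terms in both
  directions, and both composites are in inconsistent contexts.\qedhere
\end{itemize}
\end{proof}

\subsection{Head variables}

A \emph{spine} $E$ is a sequence of term arguments, type arguments, and
projections, and $tE$ is the result of applying them to $t$, in this order.

We use the following theorem, due to \cite{JayGhani} for simple types and to
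\cite{DiCosmoKesner} for polymorphic ones. Orient the $\beta$-rules and the
$\eta$-rules from left to right. Allow the expansion of a subterm only if it is
not an abstraction, a type abstraction, a pair, or $*$, and is not applied or
projected. \emph{This system is confluent and strongly normalizing on typed
terms, and two terms are $\beta\eta$-equal exactly when they have the same normal
form.} Here $0$ is regarded as a type variable and $\varepsilon$ as a term
variable. We write $\nf(t)$ for the normal form of $t$.

We now show that the empty type does not disturb the head of a term in a
consistent context. The idea of comparing normal forms up to their subterms in
inconsistent contexts is also found in \cite{Scherer}.

\begin{lemma}[Heads]\label{lem:heads}
Let $\Gamma$ be consistent, and let $H$ be a base type.
\begin{enumerate}
\item If $\Gamma\vdash t:H$, then $\nf(t)$ has the form $xE$, with $x$ a variable
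  of $\Gamma$.
\item If $xE=yE'$ at type $H$ in $\Gamma$, where $x$ and $y$ are variables, then
  $x$ is $y$, the two spines have the same length, and, place by place, they have
  the same projections, the same type arguments, and equal term arguments.
\end{enumerate}
\end{lemma}
\begin{proof}
A normal term of a base type is a variable or $\varepsilon$, followed by a spine.
In the second case, the spine contains a term of type $0$, so $\Gamma$ is
inconsistent. This proves the first statement.

For the second, let $\approx$ be the smallest reflexive relation, on terms of the
same type in the same context, that is closed under the term constructors and
contains all the pairs in an inconsistent context. It is symmetric. If
$t\approx u$ in a consistent context, then $t$ and $u$ have the same top
constructor and related immediate subterms. It follows, by induction on terms,
that $\approx$ is transitive, that it is stable under weakening and substitution
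of types, and that $r\approx r'$ and $s\approx s'$ imply
$r[s/x]\approx r'[s'/x]$.

We claim that, if $t\approx u$ and $t$ rewrites to $t'$, then $u$ rewrites in at
most one step to some $u'\approx t'$. Consider the context at the position of the
rewritten subterm.
\begin{itemize}
\item If it is inconsistent, we take $u'=u$.
\item Otherwise, all the contexts from the root to this position are consistent.
  So $u$ has the same constructors along this path, and has a related subterm at
  this position. In the case of a $\beta$-step, this subterm is a redex of the
  same kind, and the two reducts are related by the substitution properties. In
  the case of an expansion, the side conditions only depend on the type and the
  top constructor of the subterm, and on its place under its parent. So the same
  expansion is allowed in $u$, and the results are related.
\end{itemize}
We apply the claim along a normalization of $t$, and then, symmetrically, along a
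normalization of the resulting reduct of $u$. This shows that $t\approx u$
implies $\nf(t)\approx\nf(u)$. As equality is the equivalence relation generated
by $\beta\eta$-equality and $\approx$, also $t=u$ implies $\nf(t)\approx\nf(u)$.

Finally, the normal form of a term $xE$ of a base type is obtained by normalizing
the term arguments of $E$. We conclude by decomposing $\nf(xE)\approx\nf(yE')$
along the spines, which stay in the consistent context $\Gamma$.
\end{proof}

\section{Completeness}\label{sec:complete}

\noindent\textbf{Road-map.} We define a relation $A\sim_GB$, which compares the
factors of $A$ and $B$ under a hypothesis $G$ (Definition~\ref{def:match}). We
prove that isomorphic types are related (Lemma~\ref{lem:descent}), and then that
related types are equivalent (Lemma~\ref{lem:derive}). The first step descends
through the two inverse terms simultaneously, like the analysis of invertible
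terms in \cite{Dezani,BDL,Altenkirch}. Two points are specific to the empty type.
\begin{itemize}
\item The descent is only possible through the factors whose domain is consistent
  with the context.
\item The context cannot be forgotten after a step, as the domains of two
  corresponding factors need not be isomorphic in the empty context.
\end{itemize}

\begin{definition}[Matching]\label{def:match}
A prime type $\forall\vec X.(C\imp H)$, with $\vec X$ not free in $G$, is
\emph{dead} under $G$ if $G\times C$ is refutable, and \emph{live} otherwise. By
induction on $\ord(A)$, we let $A\sim_GB$ if the following conditions hold, where
$G'=G\times A$.
\begin{enumerate}
\item The types $G\times A\times\neg B$ and $G\times B\times\neg A$ are
  refutable.
\item There is a bijection between the factors of $A$ live under $G'$ and the
  factors of $B$ live under $G'$, counted with multiplicities, such that two
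  corresponding factors can be written, after permuting and renaming their
  quantifiers,
  \[
    \forall\vec X.(C\imp H)\qquad\text{and}\qquad\forall\vec X.(D\imp H)
  \]
  with $\vec X$ not free in $G'$ and $C\sim_{G'}D$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:descent}
If $A\cong_\Gamma B$, then $A\sim_{\hat\Gamma}B$.
\end{lemma}
\begin{proof}
By induction on $\ord(A)$. The first condition holds because $A$ and $B$ imply
each other in $\Gamma$.

Let $\PF(A)=[P_i]_i$ and $\PF(B)=[Q_j]_j$. Let $\Gamma_A$ be $\Gamma$ extended
with variables $a_i:P_i$, and $\Gamma_B$ be $\Gamma$ extended with variables
$b_j:Q_j$. By Lemmas~\ref{lem:PF} and~\ref{lem:sound}, there are terms
$\Gamma_A\vdash f_j:Q_j$ and $\Gamma_B\vdash g_i:P_i$ such that
\[
  f_j^{\,g}=b_j\qquad\text{and}\qquad g_i^{\,f}=a_i
\]
where $t^g$ stands for $t[\vec g/\vec a]$ and $t^f$ for $t[\vec f/\vec b]$. The
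types $\hat\Gamma_A$, $\hat\Gamma_B$, and $G'=\hat\Gamma\times A$ imply one
another, so they determine the same live factors. We give distinct fresh names to
the quantified variables of all the factors.

Let $Q_j=\forall\vec Y.(D\imp K)$ be live. Then the contexts $\Gamma_A,d:D$ and
$\Gamma_B,d:D$ are consistent. By Lemma~\ref{lem:heads}(1), the normal form of
$f_j\vec Yd$ has a head variable. If this variable were $d$ or a variable of
$\Gamma$, it would be unchanged by the substitution $(\cdot)^g$, and
$(f_j\vec Yd)^g=b_j\vec Yd$ would contradict Lemma~\ref{lem:heads}(2). So it is
some $a_i$, with $P_i=\forall\vec X.(C\imp H)$. As $K$ is a base type,
\begin{equation}\tag{F}\label{eq:f}
  f_j\,\vec Y\,d=a_i\,\vec U\,u\,E
\end{equation}
for some types $\vec U$, some term $u:C[\vec U/\vec X]$, and some spine $E$.

The factor $P_i$ is live: otherwise, we could substitute $\vec U$ and $u$ in a
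term of type $0$ in $\Gamma_A,c:C$, and $\Gamma_A,d:D$ would be inconsistent.
Symmetrically, each live $P_i$ determines a live $Q_k$ and an equality
\begin{equation}\tag{G}\label{eq:g}
  g_i\,\vec X\,c=b_k\,\vec V\,v\,E'
\end{equation}
in $\Gamma_B,c:C$. By freshness, the $\vec X$ are not free in the right-hand side
of \eqref{eq:f}, nor the $\vec Y$ in that of \eqref{eq:g}.

We apply $(\cdot)^g$ to \eqref{eq:f}, and we use the instance of \eqref{eq:g} by
$\theta=[\vec U/\vec X][u^g/c]$. This gives, in $\Gamma_B,d:D$,
\[
  b_j\,\vec Y\,d=b_k\,(\vec V\theta)\,(v\theta)\,(E'\theta)\,E^g
\]
By Lemma~\ref{lem:heads}(2), $k=j$, the spines $E$ and $E'$ are empty, and
\[
  \vec V[\vec U/\vec X]=\vec Y\qquad\qquad v[\vec U/\vec X][u^g/c]=d
\]
The same argument applies if we start from a live $P_i$. So the two maps between
live factors are inverse bijections, and we also have
\[
  \vec U[\vec V/\vec Y]=\vec X\qquad\qquad u[\vec V/\vec Y][v^f/d]=c
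\]
Since $V_m[\vec U/\vec X]$ is the variable $Y_m$, which is not free in $V_m$, the
type $V_m$ is a variable $X_l$ such that $U_l=Y_m$. The same holds in the other
direction. So $\vec U$ and $\vec V$ define inverse bijections between $\vec X$
and $\vec Y$. After permuting and renaming quantifiers, we can assume that
$\vec X$, $\vec Y$, $\vec U$, and $\vec V$ are the same list. As $E$ is empty,
$H=K$.

We now have $\Gamma_A,d:D\vdash u:C$ and $\Gamma_A,c:C\vdash v^f:D$, with
$u[v^f/d]=c$. Applying $(\cdot)^f$ to $v[u^g/c]=d$, and using $(u^g)^f=u$, we get
$v^f[u/c]=d$. Hence $C\cong_{\Gamma_A}D$. Substituting for the $a_i$ terms in the
context $\Gamma,a:A$, we obtain $C\cong_{\Gamma,a:A}D$. By Lemma~\ref{lem:PF} and
the i.h., $C\sim_{G'}D$.
\end{proof}

\begin{lemma}\label{lem:derive}
If $A\sim_GB$, then $A\equiv_{\neg\neg G}B$.
\end{lemma}
\begin{proof}
By induction on $\ord(A)$. Let $G'=G\times A$, $N=\neg\neg G$, and
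$M=\neg\neg G'$. We first compare the factors under $M$.
\begin{itemize}
\item If $\forall\vec X.(C\imp H)$ is dead under $G'$, then $M\times C$ is
  refutable, so $C\equiv_M0$. By Lemma~\ref{lem:local}, (Z1), and (Q3),
  $\forall\vec X.(C\imp H)\equiv_M1$.
\item If $\forall\vec X.(C\imp H)$ and $\forall\vec X.(D\imp H)$ are
  corresponding live factors, then $C\equiv_MD$ by the i.h. So these factors are
  related by $\equiv_M$, by Lemma~\ref{lem:local}. The permutation of the
  quantifiers is justified by (Q1).
\end{itemize}
By Lemma~\ref{lem:PF}, $M\times A\equiv M\times B$.

It remains to replace $M$ with $N$. Let $A'$ be $A$ or $B$. The type
$N\times A'\times\neg G'$ is refutable: this is immediate for $A$, and follows,
for $B$, from the refutability of $G\times B\times\neg A$. The type
$M\times\neg G$ is refutable too. By Lemma~\ref{lem:basic}(2),
$N\times A'\equiv N\times A'\times M$ and $M\times N\equiv M$. Hence
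$N\times A'\equiv M\times A'$, and so $N\times A\equiv N\times B$.
\end{proof}

\begin{theorem}[Completeness]\label{thm:complete}
In the simple calculus, and in the polymorphic one, the statements $A\cong B$,
$A\sim_1B$, and $A\equiv B$ are equivalent.
\end{theorem}
\begin{proof}
The first implies the second by Lemma~\ref{lem:descent}. The second implies the
third by Lemma~\ref{lem:derive}, since $\neg\neg1\equiv1$. The third implies the
first by Lemma~\ref{lem:sound}.
\end{proof}

\begin{remark}
Allowing sums in the terms creates no new isomorphism between our simple types.
Indeed, the Yoneda embedding sends the category of simple types fully and
faithfully into the topos of the presheaves that map $0$ to a singleton, and
preserves $\imp$, $\times$, $1$, and $0$. This topos has sums. So the theorem
also describes the isomorphisms between sum-free types in the calculus of
\cite{FDB}.
\end{remark}

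\section{Complexity}\label{sec:complexity}

In this section and the next one, all the types are simple. By
Lemma~\ref{lem:kalmar}, Definition~\ref{def:match} is then a decision procedure.
We prove that the problem is in fact in coNP. \medskip

\noindent\textbf{Road-map.} We associate a labelled tree to each type, and
express isomorphism as an equality of trees (Lemma~\ref{lem:trees}). These trees
can have exponentially many different labels. The main step shows that two
different trees remain different when we keep only polynomially many well-chosen
labels (Lemma~\ref{lem:bound}). We then shorten the labels themselves
(Theorem~\ref{thm:conp}).

\subsection{The tree of a type}

A \emph{label} is a pair $(X,S)$, where $X$ is a variable and $S$ is a non-empty
subset of $\mathcal V$. \emph{Trees} are defined inductively: a tree is a finite
multiset of pairs $(\ell,s)$, where $\ell$ is a label and $s$ is a tree. Trees
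form a free commutative monoid for $\uplus$. We write $t_\ell$ for the multiset
of the $s$ such that $(\ell,s)\in t$.

\begin{definition}[Tree of a type]
Let $S\subseteq\mathcal V$. The tree $T(A,S)$ contains one pair
\[
  \big((X,S\cap\val C),\ T(C,S\cap\val C)\big)
\]
for each factor $C\imp X$ of $A$ such that $X$ is a variable and
$S\cap\val C\neq\varnothing$.
\end{definition}

Notice that $T(1,S)$ is empty and that $T(A\times B,S)=T(A,S)\uplus T(B,S)$.

\begin{lemma}\label{lem:trees}
We have $A\cong B$ if and only if $\val A=\val B$ and $T(A,\val A)=T(B,\val A)$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:complete}, it suffices to prove that $A\sim_GB$ if and only
if $\val{G\times B}$ is the set $S=\val{G\times A}$ and $T(A,S)=T(B,S)$. We
proceed by induction on $\ord(A)$.

By Lemma~\ref{lem:kalmar}, the first condition of Definition~\ref{def:match} says
that $\val{G\times B}=S$. Assume that it holds. A factor $C\imp H$ of $A$ or of
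$B$ is live under $G\times A$ if and only if $S\cap\val C\neq\varnothing$. As
$S\subseteq\val{C\imp H}$, the target of a live factor is not $0$. So the live
factors are those that contribute a pair to the trees. By the i.h., two of them,
$C\imp X$ and $D\imp Y$, contribute the same pair if and only if $X=Y$ and
$C\sim_{G\times A}D$.
\end{proof}

\begin{example}\label{ex:split}
The types $(\neg Y\imp X)\times(\neg\neg Y\imp X)$ and $X$ are true in the same
valuations. The tree of the first contains two pairs and the tree of the second
only one. So they are not isomorphic.
\end{example}

\begin{example}\label{ex:big}
Let $A_0=1$ and $A_k=A_{k-1}\imp((X_k\imp Y)\times(\neg X_k\imp Y))$. The size of
$A_k$ is linear in $k$. Its tree has a branch for each valuation of
$X_1,\dots,X_k$, and these branches end with $2^k$ different labels.
\end{example}

\subsection{Tests}

\begin{definition}[Test]
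A \emph{test} is a set $\Sigma$ of labels. The restriction of a tree to $\Sigma$
is
\[
  t|\Sigma=[(\ell,s|\Sigma)\mid(\ell,s)\in t,\ \ell\in\Sigma]
\]
A test \emph{separates} $t$ and $t'$ if $t|\Sigma\neq t'|\Sigma$. It is
\emph{injective} on a set of trees if it separates any two distinct members of
this set.
\end{definition}

Restriction commutes with $\uplus$. If $\Sigma\subseteq\Sigma'$, then
$(t|\Sigma')|\Sigma=t|\Sigma$, so $\Sigma'$ separates all the pairs of trees that
$\Sigma$ separates.

\begin{definition}[Cost of a list]
Let $F$ be a finite list of types. We write $\gen FS$ for the monoid generated by
the trees $T(C,S)$, for $C\in F$. We define two elements of
$\mathbb N\cup\{\infty\}$.
\begin{itemize}
\item $\Sep(F)$ is the least $k$ such that, for all $S$, all $t\in\gen FS$, and
  all trees $t'\neq t$, some test with at most $k$ labels separates $t$ and $t'$.
\item $\Inj(F)$ is the least $k$ such that, for all $S$, some test with at most
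  $k$ labels is injective on $\gen FS$.
\end{itemize}
\end{definition}

The tree $t'$ is arbitrary in the first item. For the empty list, we have
$\Inj([\,])=0$ and $\Sep([\,])\leq1$, as one label at the root of a non-empty
tree separates it from the empty one.

Each cost can be bounded in terms of the other. The first bound does not depend
on $C_1$, which we shall take to be the largest type of the list.

\begin{lemma}\label{lem:inj}
$\Inj([C_1,\dots,C_r])\leq\sum_{k=1}^r\Sep([C_{k+1},\dots,C_r])$.
\end{lemma}
\begin{proof}
The monoid of trees embeds in a free Abelian group, to which the restrictions
extend as homomorphisms. Fix $S$, and let $M_k$ be the subgroup generated by
$T(C_k,S),\dots,T(C_r,S)$. The empty test is injective on $M_{r+1}=0$. We show
that a test $\Sigma$ injective on $M_{k+1}$ can be made injective on $M_k$ by
adding at most $\Sep([C_{k+1},\dots,C_r])$ labels.

The kernel of the restriction to $\Sigma$ on $M_k$ embeds in the cyclic group
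$M_k/M_{k+1}$. So it is generated by one element $z$. If $z=0$, we are done.
Otherwise, write $z$ as an integer combination of the generators. Replacing $z$
with $-z$ if needed, we can assume that the coefficient of $T(C_k,S)$ is not
negative. Then $z=t'-t$, where $t'$ is a tree and
$t\in\gen{C_{k+1},\dots,C_r}S$. We add to $\Sigma$ a test that separates $t$ and
$t'$. The new kernel is contained in the old one. It contains no non-zero
multiple of $z$, because the image of $z$ is now a non-zero element of a
torsion-free group.
\end{proof}

The second bound goes down one level in the trees. We define the list
$\partial A$ of the \emph{premises} of $A$. It is empty if $A$ is $1$ or a base
type, the list $\partial(A\times B)$ is the concatenation of $\partial A$ and
$\partial B$, and $\partial(A\imp B)$ is $A$ followed by $\partial B$. For a list
$F$, we let $\partial F$ be the concatenation of the $\partial C$, for $C\in F$.

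Let $|A|$ be the number of nodes of the syntax tree of $A$. By induction on $A$,
the sum of the sizes of the premises of $A$ is less than $|A|$, and the domain of
each factor of $A$ is a product of $1$ and of premises of $A$.

\begin{lemma}\label{lem:sep}
Let $F$ be non-empty, and let $F_1,\dots,F_m$ be sublists of $F$ such that any
two members of $F$, distinct or not, belong to a common $F_j$. Then
\[
  \Sep(F)\leq1+\sum_{j=1}^m\Inj(\partial F_j)+\max_{C\in F}\Sep(\partial C)
\]
\end{lemma}
\begin{proof}
Let $t\in\gen FS$ and $t'\neq t$. Choose a label $\ell=(X,S')$ such that
$t_\ell\neq t'_\ell$. A member of $t_\ell$ has the form $T(D,S')$, where $D$ is
the domain of a factor of some $C\in F$. So it belongs to
$\gen{\partial C}{S'}$, and any two members of $t_\ell$ belong to a common
$\gen{\partial F_j}{S'}$. Let $\Sigma$ consist of $\ell$ and, for each $j$, of a
test injective on $\gen{\partial F_j}{S'}$. It is injective on the set of the
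members of $t_\ell$. There are two cases.
\begin{itemize}
\item Every member of $t'_\ell$ is a member of $t_\ell$. Then the restriction is
  injective on the members of both multisets, so their images are different, and
  $\Sigma$ separates $t$ and $t'$.
\item Some $s'\in t'_\ell$ is not a member of $t_\ell$. At most one tree $s$
  occurring in $t_\ell$ is such that $s|\Sigma=s'|\Sigma$. If there is one, it
  belongs to some $\gen{\partial C}{S'}$, and we add to $\Sigma$ at most
  $\Sep(\partial C)$ labels, to separate it from $s'$. Then $(\ell,s'|\Sigma)$
  belongs to $t'|\Sigma$ and not to $t|\Sigma$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}[Small tests]\label{lem:bound}
Let $F$ be a non-empty list of types, $n$ the sum of their sizes, and $p$ the
largest of their sizes. Then
\[
  \Inj(F)\leq1+2\,(p(n-p))^5\qquad\text{and}\qquad\Sep(F)\leq2\,n^4p^6
\]
In particular, $\Sep([A])\leq2|A|^{10}$.
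\end{lemma}
\begin{proof}
By induction on $n$. For the first bound, sort $F$ by decreasing sizes
$p=p_1\geq\dots\geq p_r$. By Lemma~\ref{lem:inj} and the i.h.,
\[
  \Inj(F)\leq1+\sum_{k=2}^r2(n-p)^4p_k^6\leq1+2(n-p)^5p^5
\]
For the second bound, we use Lemma~\ref{lem:sep} in two different ways.
\begin{itemize}
\item If $n<2p$, we take the single sublist $F$. If $\partial F$ is empty, then
  $\Sep(F)\leq2$. Otherwise, let $q<p$ be the largest size in $\partial F$. By
  the i.h.,
  \[
    \Sep(F)\leq2+2\big((q(n-q))^5+p^4q^6\big)
  \]
  As $q(n-q)\leq n^2/4\leq np/2$, we have
  \begin{align*}
    (q(n-q))^5&\leq(np)^4\,\frac{q(n-q)}{16}\leq(np)^4\,qp\,\Big(1-\frac qn\Big)\\
    p^4q^6&=(np)^4\,q^2\Big(\frac qn\Big)^4\leq(np)^4\,qp\,\frac qn
  \end{align*}
  The sum is at most $(np)^4qp\leq n^4p^6-1$. Hence $\Sep(F)\leq2n^4p^6$.
\item If $n\geq2p$, let $\rho=n/p$. Partition $F$ into the least possible number
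  $b$ of blocks of total size at most $p$. Then $b\geq2$, and any two blocks have
  together a size greater than $p$. Summing over the pairs of blocks, we get
  $(b-1)n>pb(b-1)/2$, that is, $b<2\rho$.

  We take for the $F_j$ the unions of two blocks. There are fewer than $2\rho^2$
  of them. Each $\partial F_j$ has total size less than $2p$, so, by the i.h.,
  $\Inj(\partial F_j)\leq1+2(p^2)^5\leq3p^{10}$. Also,
  $\Sep(\partial C)\leq2p^{10}$ for each $C\in F$. As $\rho\geq2$,
  \[
    \Sep(F)\leq(6\rho^2+3)\,p^{10}\leq2\rho^4p^{10}=2n^4p^6\qedhere
  \]
\end{itemize}
\end{proof}

\subsection{Certificates}

\begin{theorem}[Complexity]\label{thm:conp}
Isomorphism of simple types built with $\imp$, $\times$, $1$, and $0$ is
coNP-complete.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:complete} and Lemma~\ref{lem:kalmar}, $A\cong0$ if and only
if $A$ is classically unsatisfiable. So the problem is coNP-hard.

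For the upper bound, let $A$ and $B$ be given, and let $S_0=\val A$. Let
$\mathcal D$ be the smallest set that contains $A$, $B$, and the domains of the
factors of its members. A domain is a product of $1$ and of subterms of $A$ or
$B$, so every factor of a member of $\mathcal D$ is a factor of such a subterm. A
type of size $n$ has at most $n$ factors, each of size $O(n)$. Hence $\mathcal D$
can be computed in polynomial time.

A \emph{certificate} is either a valuation that makes exactly one of $A$ and $B$
true, or an explicitly listed set $W\subseteq\mathcal V$ together with a test
$\Theta$, whose labels carry subsets of $W$, such that
\[
  T(A,S_0\cap W)|\Theta\ \neq\ T(B,S_0\cap W)|\Theta
\]
We have three properties to prove.
\begin{itemize}
\item \emph{Isomorphic types have no certificate.} By induction on $\ord(C)$, the
  tree $T(C,S\cap W)$ is obtained from $T(C,S)$ by intersecting all the sets with
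  $W$ and deleting the pairs whose set becomes empty. So equal trees give equal
  trees, and we conclude with Lemma~\ref{lem:trees}.

\item \emph{A certificate can be checked in polynomial time.} Consider the trees
  $T(C,S)|\Theta$, where $C\in\mathcal D$, and $S$ is $S_0\cap W$ or a set
  occurring in $\Theta$. There are polynomially many of them. We number them, by
  increasing $\ord(C)$, so that two trees have the same number exactly when they
  are equal. To do so, we represent each tree by the sorted list of its pairs,
  where the subtrees are replaced with their numbers, and we compare this list
  with the previous ones.

\item \emph{Non-isomorphic types have a certificate of polynomial size.} This is
  clear if $\val A\neq\val B$. Otherwise, by Lemmas~\ref{lem:trees}
  and~\ref{lem:bound}, a test $\Sigma$ with at most $2|A|^{10}$ labels separates
  $T(A,S_0)$ and $T(B,S_0)$. Let $\mathcal S$ consist of $S_0$ and of the sets
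  occurring in $\Sigma$, and let
  \[
    \mathcal S'=\mathcal S\cup\{\varnothing\}\cup\{S\cap\val C\mid S\in\mathcal S,\ C\in\mathcal D\}
  \]
  For any two distinct members of $\mathcal S'$, we put in $W$ a valuation that
  belongs to only one of them. Then $W$ has polynomial size, and the map
  $S\mapsto S\cap W$ is injective on $\mathcal S'$. Let
  $\Theta=\{(X,S\cap W)\mid(X,S)\in\Sigma\}$.

  For $S\in\mathcal S$ and $C\in\mathcal D$, we have $(X,S\cap\val C)\in\Sigma$
  if and only if $(X,S\cap\val C\cap W)\in\Theta$. It follows, by induction on
  $\ord(C)$, that $T(C,S\cap W)|\Theta$ is the tree $T(C,S)|\Sigma$, with its
  labels renamed along the bijection from $\Sigma$ to $\Theta$. Hence
  $(W,\Theta)$ is a certificate.\qedhere
\end{itemize}
\end{proof}

\section{Arithmetic identities}\label{sec:arith}

We now read simple types as expressions over $\mathbb N$, where $A\imp B$ is
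$B^A$ and $0^0=1$. We show that Example~\ref{ex:split} is the only source of
disagreement between arithmetic and isomorphism. We use the known fact that two
types without $0$ that agree on all positive integers are equal modulo (1)--(7)
\cite{Martin,Soloviev,FDB}.

\begin{theorem}[Arithmetic completeness]\label{thm:arith}
An equation between simple types holds in $\mathbb N$ if and only if it follows
from those of Table~\ref{tab:eq} and from
\begin{equation}\tag{S}\label{eq:split}
  (\neg A\imp B)\times(\neg\neg A\imp B)\ =\ B
\end{equation}
\end{theorem}
\begin{proof}
The equations of Table~\ref{tab:eq} are isomorphisms, so they hold for the
cardinalities of finite sets. The equation \eqref{eq:split} holds because one of
$\neg A$ and $\neg\neg A$ has value $0$ and the other has value $1$.

Conversely, for $v\in\mathcal V$, let $N_v=\neg\neg L_v$, with $L_v$ as in the
proof of Lemma~\ref{lem:kalmar}. By Lemma~\ref{lem:trees} and
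Theorem~\ref{thm:complete}, $N_v$ is equivalent to the product of the
$\neg\neg X$ for $X$ true in $v$ and of the $\neg X$ for $X$ false in $v$: both
types are true in $v$ only, and their trees are empty. So, using \eqref{eq:split}
for each variable in turn, we derive $B=\prod_v(N_v\imp B)$, for every $B$.

We define a type $B_v$. If $B$ is false in $v$, then $B_v=0$. Otherwise,
$X_v=X$, $1_v=1$, $(C\times D)_v=C_v\times D_v$, and $(C\imp D)_v$ is $1$ if $C$
is false in $v$ and $C_v\imp D_v$ if it is true. When $B$ is true in $v$, the
type $B_v$ contains neither $0$ nor a variable false in $v$. By induction on $B$,
we have $B\equiv_{N_v}B_v$: we use Lemma~\ref{lem:kalmar} when $B$ is false, and
Lemma~\ref{lem:local} and (Z1) when it is true. By the first statement of
Lemma~\ref{lem:local}, we thus derive
\[
  B=\prod_v(N_v\imp B_v)
\]

Assume that $A=B$ holds in $\mathbb N$, and fix $v$. If we give positive values
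to the variables true in $v$, and the value $0$ to the others, then $N_v$ has
value $1$, so $A_v$ and $B_v$ have the same value. Hence either both are $0$, or
both are types without $0$ that agree on all positive integers. In both cases
$A_v\equiv B_v$, and so $A=B$ is derivable.
\end{proof}

\section{Undecidability for polymorphic types}\label{sec:undec}

For polymorphic types, Definition~\ref{def:match} decides isomorphism with an
oracle for refutability. Conversely, $A\cong0$ if and only if $A$ is refutable.
Provability in second-order intuitionistic propositional logic is undecidable
\cite{Gabbay,Lob}, but we need this for negated formulas, so we give a direct
reduction. Like those of \cite{Gabbay,Lob}, it interprets a first-order theory.

\begin{theorem}[Undecidability]\label{thm:undec}
In the polymorphic calculus, it is undecidable whether a closed type is
isomorphic to $0$.
\end{theorem}
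\begin{proof}
We consider first-order formulas built from atoms $x\leq y$ with $\bot$, $\imp$,
and $\forall$, the other connectives being classical abbreviations. The set of
the sentences true in all non-empty partial orders is undecidable. Indeed,
equality is definable from $\leq$, and the theory of lattices, which is
undecidable \cite{Tarski}, is a finite extension of that of partial orders.

Write $x<y$ for $x\leq y\wedge\neg(y\leq x)$, and let
\begin{align*}
  J(x)&=\exists y\,(y<x\wedge\forall z\,(z<x\imp z\leq y))\\
  \delta(x)&=J(x)\wedge x\leq p\wedge\neg(x\leq q)
\end{align*}
Given a sentence $\alpha$, let $\alpha^\delta$ be its relativization to $\delta$,
and let $\alpha'$ be the sentence
\[
  (\leq\text{ is reflexive and transitive})\imp
  \forall p\,\forall q\,((\exists x\,\delta(x))\imp\alpha^\delta)
\]
We translate formulas into types. Each variable $x$ becomes a type variable $X$,
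and, for a fresh type variable $R$,
\begin{align*}
  (x\leq y)^\circ&=((X\imp Y)\imp R)\imp R&\bot^\circ&=R\\
  (\beta\imp\gamma)^\circ&=\beta^\circ\imp\gamma^\circ&
  (\forall x\,\beta)^\circ&=\forall X.\beta^\circ
\end{align*}
Let $\Phi=\forall R.(\alpha')^\circ$. We prove that $\neg\Phi$ is refutable if
and only if $\alpha$ is true in all non-empty partial orders.
\begin{itemize}
\item Assume that $\alpha$ is true in all non-empty partial orders. As it does
  not use equality, it is true in all non-empty preorders, so $\alpha'$ is
  classically valid. Hence its G\"odel--Gentzen translation is provable in
  minimal logic \cite{TS}. Replacing, in this proof, $\bot$ with $R$ and
  $x\leq y$ with $X\imp Y$, we get a proof of $(\alpha')^\circ$. So $\Phi$ is
  provable and $\neg\Phi$ is refutable.

\item Assume that $\alpha$ is false in a non-empty partial order $Q$. Let $K$ be
  the ordered sum
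  \[
    w_0<Q_0<w_1<Q_1<\cdots
  \]
  where each $w_n$ is a point and each $Q_n$ is a copy of the opposite of $Q$. We
  interpret the types in the complete Heyting algebra of the upward closed
  subsets of $K$, a quantifier being the intersection over all these subsets.
  This interpretation is sound for second-order intuitionistic logic.

  Fix $n$, let $K_n=\{k\mid k\geq w_n\}$, and interpret $R$ as
  $K_n\setminus\{w_n\}$. Let $\mathcal U$ be the first-order structure formed by
  the upward closed subsets of $K$, where $U\leq U'$ means $U\cap K_n\subseteq
  U'$. For every formula $\beta$ and every assignment, the interpretation of
  $\beta^\circ$ contains $R$, and it contains $w_n$ if and only if $\beta$ is
  true in $\mathcal U$. This is proved by induction on $\beta$, with two
  observations. First, $w_n$ belongs to $U\imp U'$ if and only if $U\leq U'$.
  Second, when $U'$ contains $R$, this happens if and only if $w_n\notin U$ or
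  $w_n\in U'$.

  The partial order associated with the preorder $\mathcal U$ is that of the
  upward closed subsets of $K_n$. There, $J$ defines the principal sets
  $\{k'\mid k'\geq k\}$. Indeed, such a set has a greatest proper upward closed
  subset, obtained by removing $k$, whereas any other set is the union of its
  proper upward closed subsets. For $p=R$ and $q=K_{n+1}$, the formula $\delta$
  defines the principal sets generated by the points of $Q_n$. Ordered by
  inclusion, they form a copy of $Q$. So $\alpha'$ is false in $\mathcal U$, and
  $w_n$ is not in the interpretation of $\Phi$.

  This holds for all $n$, and every point of $K$ is below some $w_n$. So the
  interpretation of $\Phi$ is empty, that of $\neg\Phi$ is $K$, and $\neg\Phi$ is
  not refutable.\qedhere
\end{itemize}
\end{proof}

\section{Conclusion}

We have determined the isomorphisms of the simply typed lambda-calculus with
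products, unit, and empty type. They are generated by eleven equations, they are
separated from the identities of arithmetic by a single law, and deciding them is
exactly as hard as deciding classical tautologies.

The empty type and the sums thus behave differently, since sums rule out any
finite axiomatization \cite{FDB}. The empty type also interacts with
polymorphism: isomorphism is decidable with either of them, and undecidable with
both.

We have not treated the types that contain sums. Our proof relies on the fact
that, in a consistent context, a term of a base type has a well-defined head
variable, and case analysis breaks this property. We have also made no attempt to
optimize the exponent in Lemma~\ref{lem:bound}, and we do not know its best
value.

\end{document}
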